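# Reptile simplices: the Matoušek–Safernová conjecture is true in odd dimensions and false in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simplex is a $k$-reptile if it can be dissected into $k$ congruent simplices similar to it. Matoušek and Safernová conjectured that in dimension $d\ge3$ this forces $k$ to be a $d$-th power. We prove that $k^2$ is always a $d$-th power. This establishes the conjecture in every odd dimension and gives $k\ge 2^{d/2}$ in all dimensions. The exponent $2$ cannot be removed: the alcove of the affine Weyl group $\widetilde F_4$ is a four-dimensional $4$-reptile.

## 1. Introduction

Let $k\ge2$. A $d$-simplex $S\subset\mathbb R^d$ is a *$k$-reptile* if it is a union of $k$ mutually congruent simplices that are similar to $S$ and have disjoint interiors. Mirror images are allowed, and the pieces need not meet face to face. For which pairs $(d,k)$ does such a simplex exist? The question of how small $k$ can be also arises in probabilistic packet marking; see [5, 6].

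### Previous results

- For $d=2$, the possible $k$ are those of the form $a^2$, $3a^2$ or $a^2+b^2$ (Snover, Waiveris and Williams [7]).
- In every dimension, the Hill simplices are $m^d$-reptiles for all $m\ge2$; see [3, 6].
- For $d\ge3$ there is no $2$-reptile simplex (Matoušek [5]).
- For $d=3$, $k$ must be a cube (Matoušek and Safernová [6]).
- For $d=4$, $k$ must be a square (Kynčl and Patáková [3]).

The last two results rest on case analyses specific to the dimension. For $d\ge5$, I know of no earlier restriction other than $k\neq2$.

**Conjecture** (Matoušek and Safernová [6]). If $d\ge3$ and a $d$-dimensional $k$-reptile simplex exists, then $k=m^d$ for an integer $m$.

Kynčl and Patáková ask in particular whether there is a four-dimensional $m^2$-reptile simplex with $m$ not a square [3, Problem 2].

### New results

**Theorem 1.** *Let $d\ge2$. If a $d$-dimensional $k$-reptile simplex exists, then $k^{2/d}$ is an integer.*

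For odd $d$, if $k^2$ is a $d$-th power then so is $k$. Together with the Hill simplices, this gives the following.

**Corollary.** *For odd $d\ge3$, a $d$-dimensional $k$-reptile simplex exists if and only if $k=m^d$ for an integer $m\ge2$. For even $d$, one can exist only if $k=m^{d/2}$. In all cases $k\ge2^{d/2}$.*

Theorem 1 contains the three nonexistence theorems of [3, 5, 6], and its proof does not use them.

**Theorem 2.** *The simplex*
$$\Delta=\{x\in\mathbb R^4:\ x_1\ge x_2\ge x_3\ge x_4\ge0,\ \ x_1+x_2+x_3+x_4\le1\},$$
*which is the alcove of type $\widetilde F_4$, is a $k$-reptile if and only if $k\ge2$ has the form $m^4$ or $4m^4$. The alcove of any other irreducible affine Weyl group in dimension $d\ge3$ is a $k$-reptile only for $k=m^d$.*

So the conjecture is false for $d=4$, the question of Kynčl and Patáková has a positive answer, and the bound $2^{d/2}$ is attained for $d=4$. I do not determine exactly which values $m^{d/2}$ occur in even dimensions $d\ge4$.

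### The idea

Felikson and Tumarkin [1, §4.1] classify the reflection subgroups of an affine Weyl group whose fundamental simplex is similar to the alcove. They place the small and the large simplex in the same cone, at a common *special vertex*. The similarity is then either a homothety with integer ratio, or it comes from a symmetry of the cone that does not extend to the simplex. The second case occurs for $\widetilde C_2$, $\widetilde G_2$ and $\widetilde F_4$. The four-piece dissection in Theorem 2 comes from their index-4 subgroup of $\widetilde F_4$. Its bearing on the conjecture seems to have been overlooked.

Theorem 1 concerns arbitrary dissections, where no group is available. Its proof uses *terminal vertices*, which resemble special vertices in that a single tile fills the whole corner. If $k^{2/d}$ is irrational, the resulting cone isometries force the terminal vertex to be unique. Uniqueness makes all dihedral angles rational multiples of $\pi$, and this in turn makes $k^{2/d}$ rational.

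Viewing the similarity ratio as an eigenvalue of an integer matrix goes back to [3, 6], where it is done for edges. Galois conjugation was used in tiling problems by Laczkovich [4].

## 2. Terminal faces

### Notation

Let $S$ be a $d$-simplex with facets $F_i$, $i\in N$, where $|N|=d+1$. Let $n_i$ be the inner unit normal of $F_i$ and $a_i$ its $(d-1)$-volume. Up to a scalar, the only linear relation among the normals is
$$\sum_{i\in N}a_in_i=0. \tag{1}$$
By *the vertex $v$*, for $v\in N$, we mean the vertex opposite $F_v$.

For $I\subsetneq N$ let $F_I=\bigcap_{i\in I}F_i$, with $F_\emptyset=S$. This face has dimension $d-|I|$. We write $|F_I|$ for its volume in that dimension; a point has volume $1$. The tangent cone of $S$ at a relative interior point of $F_I$ is
$$K_I=\{y:\langle n_i,y\rangle\ge0\text{ for all } i\in I\}.$$
Let $\alpha(I)$ be the fraction of the unit ball lying in $K_I$. Thus $\alpha(\emptyset)=1$, $\alpha(\{i\})=1/2$, and $2\pi\alpha(\{i,j\})$ is a dihedral angle.

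If $|I|=r$, then
$$|F_I|=C_r\,\sqrt{\det(\langle n_i,n_j\rangle)_{i,j\in I}}\ \prod_{i\in I}a_i, \tag{2}$$
where $C_r>0$ depends only on $S$ and $r$. To see this, map $S$ to $\mathbb R^r$ by the barycentric coordinates indexed by $I$. Their gradients are $a_in_i/(d|S|)$, and the fibre over $t$ has volume $(1-\sum t_i)^{d-r}|F_I|$. Fubini's theorem gives (2).

Now suppose that $S$ is a $k$-reptile, and put $\lambda=k^{1/d}$. Fix a tiling of $\lambda S$ by $k$ copies of $S$. For each tile $T$, fix an isometry $\varphi_T:S\to T$.

We use the following elementary fact.

**Covering fact.** Let a $j$-simplex be the union of finitely many $j$-simplices, and let $F$ be one of its faces. Each of the simplices meets $F$ in a face of its own, possibly empty. The intersections of dimension $\dim F$ cover $F$, because their union is closed and dense in $F$.

### Arrows

For $|I|=|J|$, let $M_{IJ}$ be the number of tiles $T$ with $\varphi_T(F_J)\subset\lambda F_I$. Write $I\to J$ if $M_{IJ}>0$. By the covering fact, every $I$ has an outgoing arrow.

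Suppose that the tile $T$ gives an arrow $I\to J$, and let $z$ be a relative interior point of $\varphi_T(F_J)$. The tangent cone of $T$ at $z$ lies in $K_I$, so
$$\alpha(J)\le\alpha(I).$$
If equality holds, the two cones coincide, and **$T$ is the only tile containing $z$**.

Consequently, if all arrows leaving $I$ preserve $\alpha$, the corresponding faces of tiles cover $\lambda F_I$ without overlap. In that case
$$\lambda^{d-|I|}\,|F_I|=\sum_JM_{IJ}\,|F_J|. \tag{3}$$
This always applies to facets:
$$\frac k\lambda\,a_i=\sum_jM_{\{i\}\{j\}}\,a_j. \tag{4}$$

Call $I$ *terminal* if every set reachable from $I$ along arrows can reach $I$ again. Some terminal set is reachable from every $I$. Every set reachable from a terminal set is terminal and has the same value of $\alpha$.

**Lemma 3.** *If $I$ is terminal and $I\to J$, then $|F_J|/|F_I|\in\lambda^{-|I|}\mathbb Q$.*

*Proof.* Restrict $M$ to the sets reachable from $I$. This gives an irreducible nonnegative integer matrix. By (3), the face volumes form a positive eigenvector $x$ with eigenvalue $\nu=\lambda^{d-|I|}$. By the Perron–Frobenius theorem, $\nu$ is a simple eigenvalue and has a positive left eigenvector. In particular, we may rescale $x$ to have positive entries in $\mathbb Q(\nu)$.

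Let $\sigma:\mathbb Q(\nu)\to\mathbb C$ be an embedding. Since $\nu^d\in\mathbb Q$, we have $|\sigma\nu|=\nu$. Applying $\sigma$ to $\nu x=Mx$ gives
$$\nu|\sigma x|\le M|\sigma x|$$
entrywise. Pairing with the left eigenvector shows that equality holds in every entry. Hence $|\sigma x|$ is proportional to $x$. Equality in the triangle inequality also shows that $\sigma(x_J)$ has the same argument as $\sigma(\nu x_I)$.

Thus every $\sigma$ fixes $\nu x_I/x_J$, so this number is rational. Finally, $\nu=k\lambda^{-|I|}$. ∎

**Lemma 4.** *There is a chain $I_0\subset I_1\subset\dots\subset I_d$ of terminal sets with $|I_s|=s$.*

*Proof.* The set $I_0=\emptyset$ is terminal. Suppose that $I_0,\dots,I_{r-1}$ are terminal, where $1\le r\le d$, and extend the chain by any $I_r$.

Say that a chain $(J_s)_{s\le r}$ *follows* $(I_s)_{s\le r}$ if a single tile $T$ satisfies $\varphi_T(F_{J_s})\subset\lambda F_{I_s}$ for all $s\le r$. Then $I_s\to J_s$ for all $s$, so $J_0,\dots,J_{r-1}$ are again terminal. Applying the covering fact successively to $\lambda F_{I_1},\dots,\lambda F_{I_r}$ shows that the faces $\varphi_T(F_{J_r})$ arising in this way cover $\lambda F_{I_r}$.

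Replace our chain by one that minimizes $\alpha(I_r)$ among all chains reachable from it. Every following chain then has $\alpha(J_r)=\alpha(I_r)$.

Now let any tile $T'$ give an arrow $I_r\to J$. The face $\varphi_{T'}(F_J)$ has full dimension in $\lambda F_{I_r}$, so it contains a relative interior point of one of the covering faces $\varphi_T(F_{J_r})$. Only $T$ contains that point. Hence $T'=T$ and $J=J_r$.

Thus every arrow leaving $I_r$ is realized by a following chain. The same holds for all later chains, since they also attain the minimum. We can therefore move the chain along a path from $I_r$ to a terminal set. This completes the induction. ∎

### Terminal vertices

Let $P$ be the set of $v\in N$ for which $N\setminus\{v\}$ is terminal. It is nonempty.

For $v\in P$, exactly one tile $T$ contains the vertex $v$ of $\lambda S$, and $T$ fills the corner there. This corner is the image under $\varphi_T$ of a vertex $v'\in P$. Every terminal vertex lies on a cycle of arrows, so $v\mapsto v'$ is a permutation of $P$.

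Let $g_v$ be the inverse of the linear part of $\varphi_T$. It is an orthogonal map carrying the tangent cone at $v$ onto the tangent cone at $v'$. So there is a bijection $\tau_v:N\setminus\{v\}\to N\setminus\{v'\}$ such that
$$g_vn_i=n_{\tau_v(i)}\quad(i\ne v),\qquad I\to\tau_v(I)\quad(I\subset N\setminus\{v\}). \tag{5}$$

**Lemma 5.** *Every $\alpha(I)$ lies in the $\mathbb Q$-span of the numbers $\alpha(N\setminus\{v\})$, $v\in P$.*

*Proof.* Take a counterexample $I$ with $\alpha(I)$ minimal. Then $K_I$ cannot be dissected into two or more cones congruent to cones $K_J$, since all of these would have smaller angles.

Suppose that $\dim F_I\ge1$. Iterating the tiling gives a tiling of $\lambda^nS$ by copies of $S$. For large $n$, choose a point of $\lambda^nF_I$ whose distance from the relative boundary of that face exceeds $\operatorname{diam}S$. A tile containing this point meets $\lambda^nF_I$ in a face, so it has a vertex $z$ in the relative interior of $\lambda^nF_I$.

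The tangent cones of the tiles at $z$ dissect $K_I$. One of them contains no line, whereas $K_I$ does. So there are at least two of them, a contradiction.

Hence $F_I$ is a vertex, and only one tile contains $\lambda F_I$. Thus $I$ has a unique successor, with the same value of $\alpha$. The successor is again a minimal counterexample. Continuing, we reach a cycle of vertices, each with a unique successor. These vertices are terminal and have angle $\alpha(I)$, a contradiction. ∎

## 3. Two lemmas on congruent corners

The lemmas in this section hold for any simplex. The first concerns an isometry between two different corners.

**Lemma 6.** *Let $v\neq v'$, let $\tau:N\setminus\{v\}\to N\setminus\{v'\}$ be a bijection, and let $g$ be an orthogonal map with $gn_i=n_{\tau(i)}$ for $i\ne v$. Then the sequence $i_0=v'$, $i_{t+1}=\tau(i_t)$ ends at $i_r=v$ for some $r\ge1$, and*
$$a_{i_t}=a_{i_{r-t}}\qquad(0\le t\le r).$$

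*Proof.* Since $\tau$ is injective and omits $v'$, the sequence never repeats, so it reaches $v$. The remaining $d-r$ indices are permuted by $\tau$. Let $W$ be the orthogonal complement of their normals. It is $g$-invariant and has dimension $r$.

Let $y$ be the projection of $n_{i_0}$ to $W$. Then $n_{i_t}$ projects to $g^ty$. Since $(n_i)_{i\neq v}$ is a basis of $\mathbb R^d$, the vectors $y,gy,\dots,g^{r-1}y$ form a basis of $W$.

Projecting (1) gives $\sum_t a_{i_t}g^ty=0$. So $\sum_t a_{i_t}z^t$ is a scalar multiple of the characteristic polynomial of $g|_W$. The characteristic polynomial of an orthogonal map equals its reversal up to sign. The sign here is $+$, because all $a_i$ are positive. ∎

The second lemma concerns two corners, each with a symmetry of its own.

**Lemma 7.** *Let $v\ne w$. Let $\tau$ and $\rho$ be permutations of $N\setminus\{v\}$ and $N\setminus\{w\}$ respectively, and let $g,h$ be orthogonal maps with*
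$$gn_i=n_{\tau(i)}\quad(i\ne v),\qquad hn_i=n_{\rho(i)}\quad(i\ne w).$$
*Let $\Omega$ be the component of $v$ in the graph on $N$ with edges $\{i,\tau(i)\}$ and $\{i,\rho(i)\}$. Suppose that $e\ge2$, and that $c:\Omega\to\mathbb Z/e$ satisfies $c(v)=0$ and increases by $1$ under each application of $\tau$ or $\rho$. Put*
$$A_t=\sum_{i\in\Omega,\ c(i)=t}a_i .$$
*Then $A_t=A_{-t}$ for all $t\in\mathbb Z/e$.*

*Proof.* All values of $c$ occur equally often on $\Omega\setminus\{v\}$, because $\tau$ permutes this set. The same holds on $\Omega\setminus\{w\}$. Hence $w\in\Omega$ and $c(w)=0$.

Identify $v$ and $w$ to a single point $o$, obtaining sets $\bar\Omega\subset\bar N$. Both $N\setminus\{v\}$ and $N\setminus\{w\}$ are in natural bijection with $\bar N$, so $\tau$ and $\rho$ become permutations of $\bar N$. We use the same letters for the orthogonal operators on $\mathbb R^{\bar N}$ that permute the standard basis vectors $\delta_i$ accordingly.

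Define $\bar a\in\mathbb R^{\bar N}$ by $\bar a_o=a_v+a_w$ and $\bar a_i=a_i$ otherwise. Let $Z\subset\mathbb R^{\bar N}$ consist of the vectors whose entries sum to zero over every cycle of $\tau$ and over every cycle of $\rho$. Put
$$Z_0=\{j\in Z:j_o=0\},\qquad Z_1=\{f\in Z:\langle f,\bar a\rangle=0\},$$
$$U=\ker(g-1)^\perp\cap\ker(h-1)^\perp\subset\mathbb R^d .$$

**Step 1. The map $j\mapsto n(j)=\sum_{i\ne v,w}j_in_i$ is an isomorphism $Z_0\to U$.**

The map $g$ permutes the basis $(n_i)_{i\ne v}$. So $\ker(g-1)^\perp=\operatorname{im}(g-1)$ consists of the vectors $\sum_{i\in N} j_in_i$ for which $j_v=0$ and $j$ sums to zero over each cycle of $\tau$. The analogous statement holds for $h$. In particular, $n$ maps $Z_0$ injectively into $U$.

A vector of $U$ has one coefficient vector $j\in\mathbb R^N$ of the first kind and one, $j'$, of the second. By (1), $j-j'$ is a multiple of $(a_i)$. Its entries sum to zero, so $j=j'$. Thus $j_v=j_w=0$, which proves surjectivity.

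**Step 2. The map $y\mapsto f(y)=(\langle n_i,y\rangle)_i$ gives an isomorphism $U\to Z_1$.**

By (1), this map identifies $\mathbb R^d$ with $\{f\in\mathbb R^N:\sum a_if_i=0\}$. The space $\ker(g-1)$ is spanned by the sums of the $n_i$ over the cycles of $\tau$, and likewise for $h$. So $y\in U$ if and only if $f(y)$ sums to zero over all cycles of $\tau$ and of $\rho$. These conditions imply
$$\sum_{i\ne v}f_i=0=\sum_{i\ne w}f_i.$$
Hence $f_v=f_w$, and $f(y)$ may be read as a vector indexed by $\bar N$. The vectors so obtained are exactly those of $Z_1$.

**Step 3. A determinant identity.**

Let $\operatorname{pr}$ be the orthogonal projection onto $Z$. Put
$$L=\operatorname{pr}\circ(\tau+\rho)|_Z,\qquad p=\operatorname{pr}\delta_o,\qquad q=\operatorname{pr}\bar a .$$
Inside $Z$ we have $Z_0=p^\perp$ and $Z_1=q^\perp$.

Fix an $e$-th root of unity $\zeta\ne1$. Define $\xi_i=\zeta^{c(i)}$ for $i\in\bar\Omega$ and $\xi_i=0$ otherwise. Then $\xi\in Z\otimes\mathbb C$ and $\xi_o=1$, so $p\ne0$. Steps 1 and 2 give $\dim Z_0=\dim Z_1$, so also $q\neq0$.

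For $j\in Z_0$, $y\in U$ and real $z$, the definitions give
$$\langle(z-g-h)\,n(j),y\rangle=\langle(z-L)j,f(y)\rangle,$$
$$\langle(z-g^{-1}-h^{-1})\,n(j),y\rangle=\langle(z-L^{\mathsf T})j,f(y)\rangle .$$
The compressions of $z-g-h$ and $z-g^{-1}-h^{-1}$ to $U$ are transposes of each other, so they have the same determinant. By Steps 1 and 2, the two bilinear forms on the right therefore have the same determinant with respect to fixed bases of $p^\perp$ and $q^\perp$.

For any operator $B$ on $Z$, the determinant of the form $\langle Bj,f\rangle$ on $p^\perp\times q^\perp$ is a cofactor. It equals $\kappa\langle\operatorname{adj}(B)q,p\rangle$, where $\kappa\ne0$ does not depend on $B$. Apply this to $z-L$ and $z-L^{\mathsf T}$, and divide by their common determinant. For large $z$ we get
$$\langle(z-L)^{-1}q,p\rangle=\langle(z-L^{\mathsf T})^{-1}q,p\rangle .$$
Expanding in powers of $1/z$ gives
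$$\langle L^nq,p\rangle=\langle L^np,q\rangle\qquad(n\ge0). \tag{6}$$

**Step 4. Extracting the sums $A_t$.**

Work in $Z\otimes\mathbb C$, with the Hermitian product linear in the first argument. The operator $C=\zeta L/2$ has norm at most $1$. By the mean ergodic theorem, the averages $\frac1m\sum_{n<m}C^n$ converge to the orthogonal projection $E$ onto $\ker(C-1)$. By (6), $\langle Eq,p\rangle=\langle Ep,q\rangle$. Since $E$ is self-adjoint, $\langle Ep,q\rangle$ is real.

We have $\tau\xi=\rho\xi=\zeta^{-1}\xi$, so $C\xi=\xi$. Conversely, if $C\eta=\eta$, then
$$2\|\eta\|=\|\operatorname{pr}(\tau\eta+\rho\eta)\|\le\|\tau\eta+\rho\eta\|\le2\|\eta\| .$$
Equality forces $\tau\eta=\rho\eta=\zeta^{-1}\eta$. By connectedness, $\eta$ agrees on $\bar\Omega$ with a multiple of $\xi$.

So $\ker(C-1)$ is the orthogonal sum of $\mathbb C\xi$ and a space of vectors vanishing on $\bar\Omega$. Those vectors are orthogonal to $p$, while $\langle p,\xi\rangle=1$. Hence $Ep=\xi/\|\xi\|^2$, and
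$$\|\xi\|^2\langle Ep,q\rangle=\langle\xi,\bar a\rangle=\sum_tA_t\zeta^t$$
is real.

Thus $\sum_t(A_t-A_{-t})\zeta^t=0$ for every $e$-th root of unity $\zeta\neq1$, and trivially for $\zeta=1$. Fourier inversion gives $A_t=A_{-t}$. ∎

## 4. Proof of Theorem 1

Since $\lambda^2$ is an algebraic integer, it suffices to show that it is rational. Suppose that it is not. Let $e\ge3$ be the order of $\lambda$ in $\mathbb R^\times/\mathbb Q^\times$, which is finite because $\lambda^d=k$.

### Case 1: there is exactly one terminal vertex

By Lemma 5, all the numbers $\alpha(I)$ are commensurable. Since $\alpha(\emptyset)=1$, they are all rational. So every dihedral angle of $S$ is a rational multiple of $\pi$, and the Gram matrix $(\langle n_i,n_j\rangle)$ has entries in a cyclotomic field $\mathbb K$.

By (1), the kernel of this matrix is spanned by $(a_i)$. Hence all ratios $a_j/a_i$ lie in $\mathbb K$, and (4) gives $\lambda\in\mathbb K$.

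Every subfield of a cyclotomic field is Galois over $\mathbb Q$. So all conjugates of $\lambda$ lie in the real field $\mathbb Q(\lambda)$. They are roots of $z^d=k$, so they equal $\pm\lambda$. Thus $\lambda^2\in\mathbb Q$, a contradiction.

### Case 2: there are at least two terminal vertices

Form the directed multigraph on $N$ with an arc from $i$ to $\tau_v(i)$ for each $v\in P$ and each $i\ne v$. The out-degree of $i$ is $\#\{v\in P:v\ne i\}$, and its in-degree is $\#\{v\in P:v'\ne i\}$. These are equal, because $v\mapsto v'$ permutes $P$. Hence every connected component is strongly connected.

Let $N_0$ be the union of the components that do not meet $P$. Every $\tau_v$ is defined on all of $N_0$ and maps it to itself.

Take the chain of Lemma 4, and write $I_s=\{i_1,\dots,i_s\}$. The set $I_d$ omits only one index and $|P|\ge2$, so some $i_r$ lies outside $N_0$. Choose the least such $r$, and let $\Lambda$ be the component containing $i_r$. Then $\Lambda$ meets $P$.

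**Claim.** For all $v\in P$ and all $i\in\Lambda\setminus\{v\}$,
$$a_{\tau_v(i)}/a_i\in\lambda^{-1}\mathbb Q. \tag{7}$$

*Proof of the claim.* Call $i\in\Lambda$ *good* if there is $I\subset N_0$ such that both $I$ and $I\cup\{i\}$ are terminal. The index $i_r$ is good, with $I=I_{r-1}$.

Let $i$ be good, with such a set $I$, and let $v\in P\setminus\{i\}$. Then $v\notin I\cup\{i\}$, so (5) gives arrows
$$I\to\tau_v(I),\qquad I\cup\{i\}\to\tau_v(I)\cup\{\tau_v(i)\}.$$
Hence $\tau_v(i)$ is good. By strong connectedness, every element of $\Lambda$ is good.

The map $g_v$ preserves the Gram determinants in (2). So Lemma 3, applied to the two arrows above, gives
$$\prod_{j\in I}\frac{a_{\tau_v(j)}}{a_j}\in\lambda^{-|I|}\mathbb Q,\qquad
\prod_{j\in I\cup\{i\}}\frac{a_{\tau_v(j)}}{a_j}\in\lambda^{-|I|-1}\mathbb Q .$$
Dividing proves (7). ∎

Let $v\in P\cap\Lambda$, and suppose that $v'\ne v$. Lemma 6 gives a $\tau_v$-sequence $v'=j_0,\dots,j_m=v$, which lies in $\Lambda$, with
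$$a_{j_1}/a_{j_0}=a_{j_{m-1}}/a_{j_m}.$$
By (7), the left side lies in $\lambda^{-1}\mathbb Q$ and the right side in $\lambda\mathbb Q$. This contradicts $\lambda^2\notin\mathbb Q$.

So $v'=v$, and $\tau_v$ permutes $\Lambda\setminus\{v\}$. Multiplying (7) around a cycle shows that its length is divisible by $e$. Hence
$$|\Lambda|\equiv1\pmod e .$$
If some $w\in P$ lay outside $\Lambda$, then $\tau_w$ would permute all of $\Lambda$, and (7) would give $|\Lambda|\equiv0\pmod e$. Therefore $P\subset\Lambda$, and $v'=v$ for every $v\in P$.

Choose distinct $v,w\in P$. By (7) and connectedness, each $i\in\Lambda$ has a unique $c(i)\in\mathbb Z/e$ with
$$a_i\in\lambda^{-c(i)}a_v\,\mathbb Q .$$
We have $c(v)=0$, and $c$ increases by $1$ under $\tau_v$ and $\tau_w$.

Apply Lemma 7 with $\tau=\tau_v$ and $\rho=\tau_w$. Its component $\Omega$ lies in $\Lambda$, and we obtain $A_1=A_{-1}$. Both sums are positive, since they include the indices $\tau_w^{\pm1}(v)$. But
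$$A_1\in\lambda^{-1}a_v\mathbb Q,\qquad A_{-1}\in\lambda\,a_v\mathbb Q .$$
So $\lambda^2\in\mathbb Q$, a contradiction. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

We use standard facts about alcoves; see [1, §2] and [2, Chapter 4].

### Construction

The inner normals of $\Delta$ are
$$e_1-e_2,\quad e_2-e_3,\quad e_3-e_4,\quad e_4,\quad-\tfrac12(e_1+e_2+e_3+e_4).$$
Consecutive facets meet at angles $\pi/3,\pi/3,\pi/4,\pi/3$, and all other pairs are perpendicular. So $\Delta$ is the alcove of type $\widetilde F_4$.

Consider the simplex
$$\Delta'=\{x:\ x_1\ge0,\ \ x_2\ge x_3\ge x_4\ge0,\ \ x_1+x_2+x_3+x_4\le1\}.$$
There are four places in which $x_1$ can be inserted into the ordered list $x_2\ge x_3\ge x_4$. They dissect $\Delta'$ into four images of $\Delta$ under coordinate permutations.

List the vertices $p_i$ of $\Delta$ and $q_i$ of $\Delta'$ as follows.

| $i$ | $p_i$ | $q_i$ | $t_i$ |
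|---|---|---|---|
| 0 | $(1,0,0,0)$ | $(1,0,0,0)$ | $1$ |
| 1 | $(\frac12,\frac12,0,0)$ | $(0,0,0,0)$ | $\frac12$ |
| 2 | $(\frac13,\frac13,\frac13,0)$ | $(0,\frac13,\frac13,\frac13)$ | $\frac13$ |
| 3 | $(\frac14,\frac14,\frac14,\frac14)$ | $(0,\frac12,\frac12,0)$ | $\frac14$ |
| 4 | $(0,0,0,0)$ | $(0,1,0,0)$ | $0$ |

Direct calculation gives
$$\|p_i-p_j\|^2=|t_i-t_j|,\qquad\|q_i-q_j\|^2=2\,|t_i-t_j| .$$
So $\Delta'$ is congruent to $\sqrt2\,\Delta$, and $\Delta$ is a $4$-reptile.

Dilating any alcove by an integer $m$ about a special vertex gives a simplex bounded by mirrors. That simplex is a union of $m^d$ alcoves [1, §4.1]. Combining the two dissections shows that $\Delta$ is a $k$-reptile for every $k\geq2$ of the form $m^4$ or $4m^4$.

### No other values occur

Let $S$ be the alcove of an irreducible root system $\Phi$ of rank $d\ge3$, with Weyl group $W$. Suppose that $S$ is a $k$-reptile and that $\lambda=k^{1/d}$ is irrational.

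The inner normals of $S$ point along roots $\beta_i$, namely the simple roots and the lowest root. These satisfy a relation $\sum m_i\beta_i=0$ with positive integers $m_i$. By (1), $a_i$ is proportional to $m_i\|\beta_i\|$.

If all roots had the same length, (4) would make $\lambda$ rational. So there are two root lengths, in ratio $\sqrt2$. After scaling, $a_i\in\mathbb Q$ for short roots and $a_i\in\sqrt2\,\mathbb Q$ for long roots.

Now (4) gives $\lambda\in\mathbb Q(\sqrt2)$. Theorem 1 then gives $\lambda=m\sqrt2$ for an integer $m$. The terms in (4) are nonnegative, and $1,\sqrt2$ are linearly independent over $\mathbb Q$. Hence every arrow $\{i\}\to\{j\}$ joins roots of different lengths.

The smallest vertex angle of $S$ is $1/|W|$, and it occurs exactly at the special vertices. Since arrows do not increase angles, some terminal vertex $v$ is special, and so is $v'$. Thus $\{\beta_i:i\ne v\}$ and $\{\beta_i:i\ne v'\}$ are both systems of simple roots of $\Phi$.

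By (5), the bijection $\tau_v$ between them exchanges long and short roots. So $\Phi$ has equally many long and short simple roots. In rank at least $3$, this happens only for $F_4$. In that case $k=\lambda^4=4m^4$. ∎

## 6. What remains

Theorems 1 and 2 suggest a corrected conjecture: for $d\ge3$, a $d$-dimensional $k$-reptile simplex exists only if $k=m^d$, or if $d=4$ and $k=4m^4$. This is proved above for all odd $d$, and for alcoves in every dimension. By Theorem 1, any further example must have even dimension and similarity ratio equal to the square root of a nonsquare integer.
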